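\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathbf{P}}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title{Measure preserving flows for mSQG and Euler equations with white noise data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A deterministic measure preserving flow is constructed for the modified Surface Quasi-Geostrophic equations on the plane with white noise initial data, in the whole range between SQG and Euler. The same holds for the 2D Euler equations when the white noise is $m$-fold symmetric, $m\geq2$. In particular the Liouville operator has an extension which generates a Koopman group. The proof does not pass through uniqueness: the flow is a strongly exposed point in a minimal family of stationary random solutions.
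\end{abstract}

\section{Introduction}

We study on $\R^2$ the active scalar equations
\begin{equation}\label{eq:msqg}
\begin{split}
&\partial_t\theta+u\cdot\nabla\theta=0,\\
&u=\nabla^\perp\Lambda^{-1-\epsilon}\theta,
\end{split}
\end{equation}
with $\Lambda=(-\Delta)^{1/2}$ and $0<\epsilon\le1$. The case $\epsilon=1$ is the Euler equation for the vorticity. The cases $0<\epsilon<1$ are the modified Surface Quasi-Geostrophic equations (mSQG), which approach SQG as $\epsilon\to0$. Since $\int\theta^2$ is conserved, the law $\mu$ of white noise is a natural equilibrium state. Its infinitesimal invariance for the Euler equation was shown by Albeverio, Ribeiro de Faria and H\o egh-Krohn \cite{ARH}. The main facts established since then are the following.
\begin{itemize}
\item[1.] On the torus there are stationary processes with marginal $\mu$ whose paths solve \eqref{eq:msqg}. Galerkin approximations were used by Albeverio and Cruzeiro \cite{AC} for Euler and by Nahmod, Pavlovi\'c, Staffilani and Totz \cite{NPST} for mSQG. Point vortices were used by Flandoli \cite{Fla} and by Flandoli and Saal \cite{FS}. Liang \cite{Lia} treated mSQG on the plane.
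\item[2.] For Euler, the continuity equation is solvable for densities of class $L\log L$ with respect to $\mu$ \cite{DFR}, and the Liouville operator has skew-adjoint extensions \cite{ARH,GP}.
\item[3.] Uniqueness is singled out as an open problem in \cite{FS}. The theory of flows on Wiener space \cite{AF} does not apply, because the vector field does not take values in the Cameron--Martin space \cite{NPST}.
\end{itemize}

The processes in item 1 are limits in law. They live on an auxiliary probability space, and it is not known whether $\theta_t$ is a function of $\theta_0$. So the basic object of equilibrium statistical mechanics is missing, namely a one-parameter group of $\mu$-preserving maps whose orbits solve the equation. Grotto and Peccati \cite{GP} state its existence as an open problem for the Euler equation in bounded domains, also in the Gaussian case. There is no general principle which turns random solutions into a flow: Pappalettera \cite{Pap} found divergence free vector fields in finite dimension which admit no measure preserving selection of integral curves.

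We construct the flow on the plane. Let $\mu$ be the white noise on the distributions which are invariant under the rotation by $2\pi/m$, so that $m=1$ gives the usual white noise. We always assume
\begin{equation}\label{eq:range}
0<\epsilon<1\text{ and }m\geq1,\qquad\text{or}\qquad\epsilon=1\text{ and }m\geq2 .
\end{equation}
For $\epsilon=m=1$ the velocity of white noise has an infrared divergence. The symmetry removes it, as in the work of Elgindi and Jeong \cite{EJ} on non-decaying vorticity. In Section \ref{sec:weak} we introduce a Hilbert space $E$ of distributions which carries $\mu$, and we define $B(\theta)=-u\cdot\nabla\theta$ as an element of $L^2(\mu;E)$.

\begin{theorem}\label{th:flow}
Assume \eqref{eq:range}. There is a Borel map $\Phi:\R\times E\to E$, continuous in time, with the following properties.
\begin{itemize}
\item[i)] For $\mu$-a.e. $\theta$ we have $\Phi_t(\theta)=\theta+\int_0^tB(\Phi_s(\theta))\d s$ for all $t\in\R$.
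\item[ii)] Every $\Phi_t$ preserves $\mu$.
\item[iii)] For every $s\in\R$ and $\mu$-a.e. $\theta$ we have $\Phi_{t+s}(\theta)=\Phi_t(\Phi_s(\theta))$ for all $t\in\R$.
\end{itemize}
\end{theorem}

This is a flow in the sense of \cite{GP}. For a cylinder function $F=f(\langle\theta,\phi_1\rangle,\dots,\langle\theta,\phi_n\rangle)$, with $f\in C^1_b$ and Schwartz functions $\phi_j$, the Liouville operator is $\mathcal LF=\sum_j\partial_jf\,\langle B,\phi_j\rangle$. Our second result is the operator form of the first.

\begin{theorem}\label{th:koopman}
Assume \eqref{eq:range}. Then $\mathcal L$ has a skew-adjoint extension in $L^2(\mu)$ whose unitary group preserves positivity and constants. For every $\varrho_0\in L^2(\mu)$ the continuity equation $\frac{d}{dt}\int F\varrho_t\d\mu=\int\mathcal LF\,\varrho_t\d\mu$ has a global solution such that $\varrho_t$ and $\varrho_0$ are equimeasurable for all $t$.
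\end{theorem}

We do not decide whether solutions are unique. The proof works in either case. We take a minimal compact convex family of random solutions which is stable under the symmetries of \eqref{eq:msqg} and under gluing in time. It contains a solution $P$ invariant under time shifts, scaling and time reversal. If $P$ is deterministic, we are done. Otherwise the symmetries force $P$ to branch at almost every state, in both time directions and on all time scales. We use this branching to store information about the future of a solution in its present state, without changing the marginal $\mu$. This can be done with two opposite signs. Hence a non-deterministic solution is, approximately, the midpoint of two solutions whose predictions of the future differ by a fixed amount. At a strongly exposed point this is impossible.

Several ideas come from elsewhere. Measures on paths with prescribed marginals are the generalized flows of Brenier \cite{Bre} and Ambrosio \cite{Amb}. Shnirelman \cite{Shn} approximated such measures by classical flows, but there the velocity field may be changed, while here it is fixed. Convex families of laws stable under concatenation go back to Krylov \cite{Kry}. Producing exact objects by adding oscillations to relaxed ones is the principle used by De Lellis and Sz\'ekelyhidi \cite{DS}. The duality in Section \ref{sec:circ} is close to the description of extreme doubly stochastic measures in \cite{Lin65}. We also note that a unique Euler flow on the plane is asserted in \cite{CS}. The argument there treats the projection of a solution of the continuity equation as a solution of the Galerkin continuity equation. We cannot justify this step, and we do not use that work.

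Finally we state the limits of the result. Exact scale invariance is essential to the proof, so the torus and bounded domains are not covered. We do not claim that $\Phi$ commutes with translations or dilations, or that it is the limit of the point vortex or Galerkin systems.

\section{The vector field on the white noise space}\label{sec:weak}

\subsection{White noise on the plane}

Let $O$ be the rotation by $2\pi/m$ and $\Pi\phi=\frac1m\sum_{j=1}^m\phi\circ O^j$. Let $(e_i)$ be a real orthonormal basis of $\Pi L^2(\R^2)$ made of eigenfunctions of $L=-\Delta+|x|^2$, with increasing eigenvalues $\lambda_i\geq c\sqrt i$. We set
\[
E=\Big\{\theta\in\mathcal S'(\R^2):\ \Pi\theta=\theta,\ \|\theta\|^2:=\sum_i\lambda_i^{-6}\langle\theta,e_i\rangle^2<\infty\Big\}.
\]
The measure $\mu$ is the law on $E$ under which the $X_i=\langle\theta,e_i\rangle$ are independent standard Gaussian variables. It is invariant under rotations, reflections and $\theta\mapsto-\theta$. We write $\|\cdot\|_1$ for the norm of $L^1(\mu)$.

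For $r>0$ let $S_r\theta(x)=\kappa\,\theta(\kappa x)$ with $\kappa=r^{1/(2-\epsilon)}$. This operator is bounded on $E$, because $\|L^3\phi\|_{L^2}$ is equivalent to $\sum_{|a|+|b|\le6}\|x^a\partial^b\phi\|_{L^2}$. It is orthogonal on $L^2$ and tends weakly to $0$ as $r\to\infty$. By looking at characteristic functionals we see that $S_r$ preserves $\mu$ and is mixing:
\begin{equation}\label{eq:mixing}
\mu(A\cap S_r^{-1}A')\to\mu(A)\mu(A')\qquad(r\to\infty).
\end{equation}

\subsection{The nonlinear term and white noise solutions}

The velocity is $K*\theta$ with $K(x)=c_\epsilon x^\perp/|x|^{3-\epsilon}$. We follow \cite{Fla,FS}, where the symmetrisation of \cite{Sch} is applied to white noise. Fix a smooth radial $\zeta$ with values in $[0,1]$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\geq2$. For $0<a<\frac12$, $b>2$ and a Schwartz function $\phi=\Pi\phi$ put
\[
K^{a,b}=K\,(1-\zeta(\cdot/a))\,\zeta(\cdot/b),\qquad
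H^{a,b}_\phi(x,y)=\tfrac12K^{a,b}(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y)).
\]
Then $H^{a,b}_\phi$ is a Schwartz function on $\R^4$.

\begin{lemma}\label{lem:B}
There is $B\in L^2(\mu;E)$ such that $\langle\theta\otimes\theta,H_\phi^{a,b}\rangle\to\langle B(\theta),\phi\rangle$ in $L^2(\mu)$ as $a\to0$, $b\to\infty$. The limit belongs to the second Wiener chaos, and $\mu$-a.e.
\begin{equation}\label{eq:sym}
B(-\theta)=B(\theta),\qquad B(S_r\theta)=rS_rB(\theta).
\end{equation}
\end{lemma}

\begin{proof}
The mean of $\langle\theta\otimes\theta,H^{a,b}_\phi\rangle$ is a linear functional of $\phi$ which is invariant under rotations and changes sign under reflections. Replacing $\phi$ by its radial average we see that it vanishes. So it suffices to prove that $(\Pi\otimes\Pi)H_\phi^{a,b}$ converges in $L^2(\R^4)$.

Write $K^{a,b}=K\zeta\,(1-\zeta(\cdot/a))+F^b$ with $F^b=K(1-\zeta)\zeta(\cdot/b)$. The contribution of the first term converges by dominated convergence, since
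\[
\int_{|z|\le2}|K(z)|^2\,\|\nabla\phi(\cdot+z)-\nabla\phi\|_{L^2}^2\d z\le C\|\nabla^2\phi\|_{L^2}^2 .
\]
If $\epsilon<1$, then $F^b$ converges in $L^2$, which settles the second term. If $m\geq2$, then $\sum_jF^b(O^jy)=\sum_jO^jF^b(y)=0$. Hence, with $\Pi$ acting on each component,
\[
\|\Pi[F^b(x-\cdot)]\|_{L^2}\le\|F^b(x-\cdot)-F^b(-\,\cdot)\|_{L^2}\le|x|\,\|\nabla F^b\|_{L^2}.
\]
The same holds for $F^b-F^{b'}$, and $\nabla F^b$ converges in $L^2$. In both cases the limit has norm at most $C\|L\phi\|_{L^2}$. As $\sum\lambda_i^{-4}<\infty$, we get $B\in L^2(\mu;E)$. The identities \eqref{eq:sym} follow by a change of variables, which replaces $(a,b)$ by $(\kappa a,\kappa b)$.
\end{proof}

Let $\X=C(\R;E)$, with locally uniform convergence and canonical process $(\theta_t)$.

\begin{definition}
A white noise solution is a probability measure $R$ on $\X$ such that every $\theta_t$ has law $\mu$ and, $R$-a.s., $\theta_t=\theta_0+\int_0^tB(\theta_s)\d s$ for all $t$. The set of these measures is denoted by $\M$. We call $R$ deterministic if the path is $R$-a.s. a Borel function of $\theta_0$.
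\end{definition}

Approximating $g\in L^1(\mu)$ by Lipschitz functions we obtain
\begin{equation}\label{eq:cont}
\sup_{R\in\M}\E_R|g(\theta_t)-g(\theta_0)|\to0\qquad(t\to0).
\end{equation}
The next lemma is the compactness argument of \cite{AC}.

\begin{lemma}
The set $\M$ is nonempty, convex and weakly compact.
\end{lemma}

\begin{proof}
Convexity is clear. The fixed marginals and the bound on $\E\int_{-T}^T\|\partial_t\theta\|^2\d t$ give tightness. The equation passes to weak limits, because $B$ can be approximated in $L^1(\mu;E)$ by bounded continuous maps and all marginals equal $\mu$.

Write $\langle B,e_i\rangle=\sum_{j,k}b_{ijk}(X_jX_k-\delta_{jk})$ with $b_{ijk}=b_{ikj}$. Since $K^{a,b}$ is odd and divergence free, $\langle\phi\otimes\phi,H^{a,b}_\phi\rangle=0$, and so $b_{ijk}+b_{jki}+b_{kij}=0$. Let $B^N$ be obtained by keeping only $i,j,k\le N$. Its Gaussian divergence is
\[
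\sum_{i\le N}(\partial_iB^N_i-X_iB_i^N)=\sum_{i,k\le N}(2b_{iik}+b_{kii})X_k=0,
\]
and $\sum_iX_iB^N_i$ is linear in $X$. Thus $B^N$ has a global flow which preserves $\mu$. As $B^N\to B$ in $L^2(\mu;E)$, the argument above shows that the laws of these flows have a limit point in $\M$.
\end{proof}

\section{Gluing of white noise solutions}

For a measure $\rho$ on paths, $\rho|_I$ is its image under restriction to the time interval $I$. For measures, $\|\rho\|$ denotes the total variation norm, and $\|\rho\|_I=\|\rho|_I\|$. Two nonnegative measures on paths over adjacent intervals, with the same marginal at the common endpoint, have a \emph{Markov gluing}: the two pieces are taken independent given their common value.

\subsection{A minimal class}

By \eqref{eq:sym}, $\M$ is invariant under the following maps of $\X$, which we call the symmetries:
\[
\omega\mapsto(\omega_{s+t})_t,\qquad\omega\mapsto(S_r\omega_{rt})_t,\qquad\omega\mapsto(-\omega_{-t})_t .
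\]

\begin{definition}
A class is a nonempty compact convex set $\C\subset\M$ which is invariant under the symmetries and has the following gluing property. If $R^1,R^2\in\C$, and a law $R$ on $\X$ agrees with $R^1$ on $(-\infty,0]$ and with $R^2$ on $[0,\infty)$, then $R\in\C$.
\end{definition}

Here the coupling of past and future is arbitrary. The set $\M$ is a class, and so is the intersection of a chain of classes. By Zorn's lemma there is a minimal class $\C$. By the Markov--Kakutani theorem, its stationary elements form a nonempty compact convex set $\C_{\rm st}$. Scalings and reversal commute and preserve $\C_{\rm st}$, so the same theorem gives $P\in\C$ invariant under all symmetries. \emph{We fix $\C$ and $P$ for the rest of the paper.}

A law on paths over a compact interval is called \emph{admissible} if it is the restriction of an element of $\C$. Admissible laws form a compact convex set, and so do the nonnegative measures dominated by an admissible law. Both sets are therefore stable under averaging.

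\begin{lemma}\label{lem:complete}
Let $t_0<\dots<t_n$ and let $\rho\geq0$ be a measure on $C([t_0,t_n];E)$. If every $\rho|_{[t_{j-1},t_j]}$ is dominated by an admissible law, then so is $\rho$.
\end{lemma}

\begin{proof}
By induction we may take $n=2$. Let $\rho|_{[t_{j-1},t_j]}\le R^j|_{[t_{j-1},t_j]}$ with $R^j\in\C$. The two differences have the same marginal at time $t_1$. Adding their Markov gluing to $\rho$ gives a law whose restrictions are those of $R^1$ and $R^2$. Extend it to the left with the conditional law of $R^1$ given the path on $[t_0,t_1]$, and likewise to the right. The result belongs to $\C$ by the gluing property.
\end{proof}

A \emph{segment} is a pair $(\ell,\gamma)$ with $\ell>0$ and $\gamma\in C([0,\ell];E)$. We need to glue segments at random times, which may depend on the path.

\begin{lemma}\label{lem:renewal}
Consider a random continuous path and a simple point process of intensity $\lambda$, jointly stationary, whose points cut the path into segments. Assume that the Palm law of a segment is $Q_\ell(\mathrm d\gamma)\,\lambda e^{-\lambda\ell}\d\ell$, with $Q_\ell$ admissible for a.e. $\ell$. Then the law $R$ of the path belongs to $\C$.
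\end{lemma}

\begin{proof}
Let $\delta>0$. The part of $R|_{[0,\delta]}$ with no point in $[0,\delta]$ is a mixture of shifted restrictions of the $Q_\ell$, of mass $e^{-\lambda\delta}$. The part with exactly one point is $\lambda\int_0^\delta\kappa_u\d u$. Here $\kappa_u$ is the Palm law at $u$, restricted to the event that the two adjacent segments cover $[0,\delta]$. It has mass at least $1-\lambda\delta$. Its restrictions to $[0,u]$ and $[u,\delta]$ are dominated by admissible laws, hence so is $\kappa_u$ by Lemma \ref{lem:complete}.

Add the two parts and divide by $e^{-\lambda\delta}+\lambda\delta\in[1,1+\lambda^2\delta^2]$. We obtain a function $0\le a\le1$ of the path on $[0,\delta]$ such that $aR|_{[0,\delta]}$ is dominated by an admissible law and $\E_R[1-a]\le2\lambda^2\delta^2$. Now take $\delta=T/n$ and multiply $R$ by the $2n$ time shifts of $a$ which correspond to the partition of $[-T,T]$. By Lemma \ref{lem:complete}, $R|_{[-T,T]}$ is within $O(1/n)$ of an admissible law. Since $\C$ is compact, $R\in\C$.
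\end{proof}

\subsection{Approximation by solutions which look locally like $P$}

Minimality is used only in the next proposition. It says that, after an approximation, a very short piece of the path has law $P$ and tells no more about given observables than the present state does.

\begin{proposition}\label{prop:local}
Let $R\in\C$, $T,\eta>0$, and let $\chi_w\in C_b(\X)$ be finitely many functions. Put $p_w(s,\theta)=\E_R[\chi_w\mid\theta_s=\theta]$. Then there is $R'\in\C$ such that
\[
\lim_{\ell\downarrow0}\ \sum_w\int_0^T\big\|\chi_wR'-p_w(s,\theta_s)P\big\|_{[s,s+\ell]}\d s<\eta .
\]
\end{proposition}

\begin{proof}
For a signed measure $\rho$ on $\X$ with marginals $g_s\mu$ define the seminorm
\[
d_T(\rho)=\lim_{\ell\downarrow0}\int_{-T}^T\|\rho-g_s(\theta_s)P\|_{[s-\ell,s+\ell]}\d s .
\]
The integrand is monotone in $\ell$ and at most $2\|\rho-g(\theta_s)P\|_{[s-\ell,s+\ell]}$ for every $g\in L^1(\mu)$. Call a sequence $R_n\in\C$ \emph{unbiased} if $d_T(\varphi R_n)\to0$ for all $T$ and all $\varphi\in C_b(\X)$. By tightness and the Stone--Weierstrass theorem it is enough to check countably many products $\varphi=\prod_ig_i(\theta_{t_i})$, with continuous $|g_i|\le1$. Let $\mathcal U\subset\C$ be the set of limits of unbiased sequences. It is convex, closed by a diagonal argument, and invariant under the symmetries because $P$ is. We show that it is a class.

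\emph{Step 1: $\mathcal U$ is nonempty.} Take a Poisson process of rate $n$ on $\R$ and form the Markov gluing of the restrictions of $P$ to the intervals between its points. Let $R_n$ be the average of these laws. It lies in $\C$ by Lemma \ref{lem:complete}.

Let $\varphi$ be a product as above and $J$ a bounded open interval containing no $t_i$. Write $\varphi=\varphi^-\varphi^+$, collecting the factors to the left and to the right of $J$. For $s\in J$ let $h^\pm(s,\theta)$ be the expectation of $\varphi^\pm$ given that $s$ is a Poisson point and $\theta_s=\theta$. Along the successive Poisson points $z$ in $J$, the values $h^+(z,\theta_z)$ form a martingale bounded by $1$. The sum of its squared increments has mean at most $1$, that is,
\[
n\iint_{t>0,\ s,s+t\in J}\E_P|h^+(s+t,\theta_{s+t})-h^+(s,\theta_s)|^2\,ne^{-nt}\d t\d s\le1 .
\]
The same holds for $h^-$, backward in time. Given $s\in J$, the neighbouring points are $s-t'$ and $s+t$ with independent exponential $t,t'$. If both lie in $J$, then conditionally on them the restriction of $\varphi R_n$ to $[s-t',s+t]$ is
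\[
h^-(s-t',\theta_{s-t'})\,h^+(s+t,\theta_{s+t})\,P .
\]
The probability of the opposite case, integrated over $s\in J$, is at most $2/n$. Comparing with $(h^-h^+)(s,\theta_s)P$ we find $d_T(\varphi R_n)=O(n^{-1/2})$. So every limit point of $(R_n)$ is in $\mathcal U$.

\emph{Step 2: the gluing property.} Let $R$ have the past of $R^1\in\mathcal U$ and the future of $R^2\in\mathcal U$. Take unbiased sequences $R^j_n\to R^j$. For $\varphi\in C_b(\X)$ we have $\E_{R^j_n}[\varphi\mid\theta_0]\to\E_{R^j}[\varphi\mid\theta_0]$ weakly in $L^2(\mu)$. Convex combinations of tails of an unbiased sequence are unbiased. By Mazur's lemma we may therefore assume that this convergence holds $\mu$-a.e., for all $\varphi$ in a countable convergence determining family. Then the conditional laws given $\theta_0=\theta$ converge weakly for a.e. $\theta$.

Let $\omega=(\omega^-,\omega^+)$ have law $R$. Choose, measurably in $\theta$, optimal couplings of the conditional laws for a bounded metric \cite[Corollary 5.22]{Vil}. They produce from $\omega^-$ and independent randomness a path $\omega_n^-$ with law $R^1_n|_{(-\infty,0]}$ and the same value at $0$, such that $\omega_n^-\to\omega^-$ in probability. Define $\omega^+_n$ in the same way. The law $R_n$ of $(\omega_n^-,\omega_n^+)$ is in $\C$ and converges to $R$.

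Given $\varphi\in C_b(\X)$ and $\delta>0$, choose a bounded continuous function $\psi$ of the past with $\E|\E[\varphi(\omega)\mid\omega^-]-\psi(\omega^-)|\le\delta$. Both $\varphi(\omega_n^-,\omega_n^+)-\varphi(\omega)$ and $\psi(\omega_n^-)-\psi(\omega^-)$ tend to $0$ in $L^1$, and $\omega_n^-$ is independent of $\omega$ given $\omega^-$. Hence
\[
\limsup_n\|\varphi R_n-\psi R_n^1\|_{(-\infty,0]}\le\delta .
\]
So the times $s<0$ contribute at most $2T\delta+o(1)$ to $d_T(\varphi R_n)$. The times $s>0$ are treated likewise, and $R\in\mathcal U$.

\emph{Step 3.} By minimality $\mathcal U=\C$, so the given $R$ is the limit of an unbiased sequence $R_n$. The functions $\E_{R_n}[\chi_w\mid\theta_s=\theta]$ converge to $p_w$ weakly in $L^2([0,T]\times E)$. Another use of Mazur's lemma makes this convergence strong, and we take $R'=R_n$ with $n$ large.
\end{proof}

\section{Circulations of short segments}\label{sec:circ}

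\emph{In this section we assume that $P$ is not deterministic.}

\begin{lemma}\label{lem:atoms}
There is $p<1$ such that, for every $t>0$ and $\mu$-a.e. $\theta$, all atoms of the conditional laws of $P|_{[0,t]}$ and $P|_{[-t,0]}$ given $\theta_0=\theta$ have mass at most $p$.
\end{lemma}

\begin{proof}
Let $p_t(\theta)$ be the mass of the largest atom of the first law. It is nonincreasing in $t$, and scale invariance gives $p_t\circ S_r=p_{rt}$ a.e. So $\int p_t\d\mu$ does not depend on $t$, and $p_t=p_1$ a.e. Then $p_1$ is invariant under $S_r$, hence a constant $p$ by \eqref{eq:mixing}. By reversal the second law has the same constant. If $p=1$, then $P$ is deterministic.
\end{proof}

Let $\PP_\lambda=P|_{[0,\ell]}(\mathrm d\gamma)\,\lambda e^{-\lambda\ell}\d\ell$. For a signed measure $\sigma$ on segments and a bounded function $f$ on $E$ we put
\[
\partial\sigma=(\gamma_\ell)_*\sigma-(\gamma_0)_*\sigma,\qquad\sigma[f]=\int\!\!\int_0^\ell f(\gamma_t)\d t\d\sigma .
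\]
We think of $\sigma$ as a circulation when $\partial\sigma$ is small. A measure $\rho'\geq0$ is a \emph{rearrangement} of $\rho\geq0$ with mesh $\delta$ if, for each $j\geq0$, the pair $(\ell,\gamma|_{[j\delta,(j+1)\delta]\cap[0,\ell]})$ has the same distribution under both. Then $\partial\rho'=\partial\rho$ and $\rho'[f]=\rho[f]$.

The next proposition provides circulations whose occupation measure is of order one. It is essential that $c$ does not depend on the accuracy $\eta$.

\begin{proposition}\label{prop:circ}
There is $c>0$ with the following property. Let $b_k\geq0$ be finitely many bounded functions on $E$ with $\|b_k\|_1>0$, and let $\lambda$ be large enough, depending on them. Let $\eta>0$, and let
\begin{equation}\label{eq:slack}
0\le\rho_k\le b_k(\gamma_0)\PP_\lambda,\qquad\|b_k(\gamma_0)\PP_\lambda-\rho_k\|\le c\|b_k\|_1 .
\end{equation}
Then there are rearrangements $\rho_k'$ of $\rho_k$ with a common mesh, signed measures $\sigma_k$ with $|\sigma_k|\le\rho_k'$, and a Borel function $|f|\le1$ such that
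\[
\sum_k\|\partial\sigma_k\|\le\eta,\qquad\sigma_k[f]\geq0,\qquad\sum_k\sigma_k[f]\geq\frac c\lambda\sum_k\|b_k\|_1 .
\]
\end{proposition}

\begin{proof}
The condition $\sigma_k[f]\geq0$ can be arranged at the end by changing signs. The map $\gamma\mapsto(S_{1/\lambda}\gamma_{t/\lambda})_{t\le\lambda\ell}$ sends $\PP_\lambda$ to $\PP:=\PP_1$. So we may work with $\PP$, drop the factor $1/\lambda$, and replace $b_k$ by $b_k^\lambda=b_k\circ S_\lambda$. By \eqref{eq:cont}, for bounded $b$ and locally uniformly in $t$,
\begin{equation}\label{eq:slow}
\E_P|b^\lambda(\theta_t)-b^\lambda(\theta_0)|=\E_P|b(\theta_{t/\lambda})-b(\theta_0)|\to0\qquad(\lambda\to\infty).
\end{equation}
For a bounded Borel function $f$ and a Borel function $\Psi$ on $E$ let
\[
D(f,\Psi)=\int_0^\ell f(\gamma_t)\d t-\Psi(\gamma_\ell)+\Psi(\gamma_0),\qquad d(f)=\inf_\Psi\int|D(f,\Psi)|\wedge1\d\PP .
\]

\medskip\noindent\emph{Case 1: $d:=d(f)>0$ for some $|f|\le1$.}
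Choose $a$ with $2e^{-a}<d/3$ and then $c$ with $3c(a+1)<d/3$. Fix $b=b_k$. We claim that, for large $\lambda$, every $\rho=\rho_k$ as in \eqref{eq:slack} satisfies
\[
\int|D(f,\Psi)|\d\rho\geq c\|b\|_1\qquad\text{for all bounded }\Psi .
\]
Given this, the Hahn--Banach theorem in $L^1(\rho)$ yields $|Y|\le1$ such that $\sigma=Y\rho$ has $\partial\sigma=0$ and $\sigma[f]\geq c\|b\|_1$. This proves the proposition with $\rho_k'=\rho_k$.

If the claim fails, there are $\lambda_n\to\infty$ and $\Psi_n$ such that $D_n=|D(f,\Psi_n)|\wedge1$ satisfies $\int b^{\lambda_n}(\gamma_0)D_n\d\PP\le2c\|b\|_1$. Write $b=\int_0^\infty1_{\{b>u\}}\d u$ and apply Fatou's lemma. We find a level $u$ with $q=\mu(b>u)>0$ such that, along a subsequence, the sets $A_n=\{b^{\lambda_n}>u\}$ satisfy
\[
\int1_{A_n}(\gamma_0)D_n\d\PP\le3cq .
\]
By \eqref{eq:mixing} we can select successively $\lceil a/q\rceil$ of these sets so that their union has measure at least $1-2e^{-a}$. By \eqref{eq:slow} we can also ensure that, with $\PP$-probability at least $1-d/3$, the points $\gamma_0$ and $\gamma_\ell$ lie in the same selected sets. Define $\Psi(\theta)=\Psi_n(\theta)$ if $A_n$ is the first selected set containing $\theta$, and $\Psi=0$ outside the union. Then
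\[
\int|D(f,\Psi)|\wedge1\d\PP\le3c(a+1)+2e^{-a}+d/3<d,
\]
a contradiction.

\medskip\noindent\emph{Case 2: $d(f)=0$ for all bounded $f$.}
Now the state can record time integrals along the path. We shall build a function of the state which is almost constant in the middle of a segment, but which cannot be predicted from either endpoint.

\emph{Step 1: potentials.} Given $f$, take a minimizing sequence $\Psi_n$ for $d(f)$ and let
\[
\varepsilon_n(t)=\E_P\Big[\Big|\Psi_n(\theta_t)-\Psi_n(\theta_0)-\int_0^tf(\theta_s)\d s\Big|\wedge1\Big].
\]
Stationarity gives $\varepsilon_n(t)\le\varepsilon_n(s)+\varepsilon_n(s+t)$. Integrating over $s\in[0,1]$ we get $\varepsilon_n(t)\to0$ for every $t$. Let $\rho'$ be a rearrangement of a finite measure $\rho\ll\PP$. Adding the increments over the intervals of the mesh, we obtain for every $t$
\begin{equation}\label{eq:potential}
\Psi_n(\gamma_{t\wedge\ell})-\Psi_n(\gamma_0)-\int_0^{t\wedge\ell}f(\gamma_s)\d s\to0\qquad\text{in $\rho'$-measure.}
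\end{equation}
We call $\Psi_n$ potentials for $f$.

\emph{Step 2: removing large atoms.} Write $\rho_k=\rho_{k,\ell}\,e^{-\ell}\d\ell$. For an integer $N$, define $\rho_k'$ by replacing each $\rho_{k,\ell}$ with the Markov gluing of its restrictions to the intervals of mesh $1/N$. From now on only lengths $\ell\in[7,8]$ matter.

Call a mesh point $t\in[1,6]$ \emph{bad} for $(\ell,\gamma)$ if the conditional laws of $\rho_{k,\ell}$ and $P|_{[0,\ell]}$ given the value $\gamma_t$ are at distance greater than $(1-p)/2$. The integral of this distance against $\rho_{k,\ell}$ is at most $2\|\rho_{k,\ell}-b_k^\lambda(\gamma_t)P\|_{[0,\ell]}$. By \eqref{eq:slack} and \eqref{eq:slow}, for large $\lambda$ independent of $N$, the segments for which $t$ is bad have mass at most $8c\|b_k\|_1/(1-p)$. This mass is the same for $\rho_k$ and $\rho'_k$.

Let $\G_k$ be the set of segments with $\ell\in[7,8]$ for which at most half of the mesh points in $[1,2)$, and at most half of those in $(5,6]$, are bad. For $c$ small, depending only on $p$,
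\begin{equation}\label{eq:good}
\rho_k'(\G_k)\geq\Big(e^{-7}-e^{-8}-c-\frac{32c}{1-p}\Big)\|b_k\|_1\geq e^{-8}\|b_k\|_1 .
\end{equation}
At a point which is not bad, the forward and backward transition kernels of the Markov gluing have atoms of mass at most $q=(1+p)/2<1$, by Lemma \ref{lem:atoms}. Consequently, if $\gamma,\tilde\gamma$ are independent samples of $\rho_k'$ given $(\ell,\gamma_0)$,
\begin{equation}\label{eq:collision}
\mathrm{Prob}\big((\ell,\gamma)\in\G_k,\ \tilde\gamma=\gamma\text{ on }[1,2]\big)\le q^{N/2}.
\end{equation}
The same holds on $[5,6]$ for samples given $(\ell,\gamma_\ell)$.

\emph{Step 3: recording the path.} Let $F(u,\theta)$ be bounded and continuous on $(\R/10\mathbb Z)\times E$, uniformly Lipschitz in $u$, and zero unless $u\in(1,3)\cup(5,7)$. For $s\in[0,1]$ put
\[
H_s^-=\int_0^3F(s+t,\gamma_t)\d t,\qquad H_s^+=\int_3^\ell F(s+t,\gamma_t)\d t .
\]
For a function $Y$ on segments, denote by $\|Y\|_{k,-}$ and $\|Y\|_{k,+}$ the $L^1(\rho_k')$ norms of its conditional expectations given $(\ell,\gamma_0)$ and given $(\ell,\gamma_\ell)$. We claim that
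\[
r=\sum_k\int_0^1\Big(\|1_{\G_k}e^{iH_s^-}\|_{k,-}+\|1_{\G_k}e^{-iH^+_s}\|_{k,+}\Big)\d s
\]
can be made arbitrarily small by the choice of $N$ and $F$.

Enumerate as $F_j$ the products $\psi(u)g(\theta)$, where $\psi$ runs through countable dense families of smooth functions supported in $(1,3)$ or in $(5,7)$, and $g$ runs through a countable family in $C_b(E)$ which separates points. Normalize them so that $|F_j|,|\partial_uF_j|\le1$. Take $F=a\sum_j2^{-j}\xi_jF_j$ with independent $\xi_j$ uniform on $[-1,1]$. If two paths differ on $[1,2]$, then for some $j$ their integrals $\int_0^3F_j(s+t,\cdot)\d t$ differ. Hence $\E_\xi\exp(iH_s^-(\gamma)-iH_s^-(\tilde\gamma))\to0$ as $a\to\infty$. The same applies to $H^+_s$ and $[5,6]$. Expanding the squares of the conditional expectations and using \eqref{eq:collision} gives
\[
\limsup_{a\to\infty}\E_\xi\,r\le2q^{N/4}M,\qquad M:=\sum_k\|b_k\|_1 ,
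\]
which proves the claim.

\emph{Step 4: a clock.} Let $\tau_n$ be potentials for the constant function $1$. Put $\tau=\tau_n+u$ modulo $10$, with a constant $u$ drawn uniformly from $[0,10]$. Let $g(\theta)=F(\tau(\theta),\theta)$ and $\G_k^\tau=\G_k\cap\{\tau(\gamma_0)\in[0,1]\}$. Writing $\int g$ for integrals along $\gamma$, define
\begin{align*}
r(\tau)&=\sum_k\Big(\big\|1_{\G_k^\tau}e^{i\int_0^3g}\big\|_{k,-}+\big\|1_{\G_k^\tau}e^{-i\int_3^\ell g}\big\|_{k,+}\Big),\\
J(\tau)&=\sum_k\int_{\G_k^\tau}\int_0^\ell1_{(3,5)}(\tau(\gamma_t))\cos\Big(\int_t^3g\Big)\d t\d\rho_k' .
\end{align*}
By \eqref{eq:potential} we may replace $\tau(\gamma_t)$ with $s+t$, where $s=\tau(\gamma_0)$, or where $s=\tau(\gamma_\ell)-\ell$ in the terms $\|\cdot\|_{k,+}$. After averaging over $u$, the error tends to $0$ as $n\to\infty$. In each norm $s$ is a function of the conditioning variables and of $u$, and it is uniform when $u$ varies. Moreover, for $s\in[0,1]$ the set $\{t:s+t\in(3,5)\}$ has length $2$, and $F(s+\cdot,\theta)$ vanishes between such a time $t$ and the time $3$. With \eqref{eq:good} it follows that
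\[
\E_u\,r(\tau)\to\frac r{10},\qquad\E_uJ(\tau)\to\frac15\sum_k\rho_k'(\G_k)\geq\frac{e^{-8}M}5 .
\]
Since $J\le8M$, for large $n$ the event $J(\tau)\geq e^{-8}M/10$ has probability at least $e^{-8}/100$. If $r$ was chosen small enough, we can thus fix $n$ and $u$ with
\[
r(\tau)<\eta,\qquad J(\tau)\geq e^{-8}M/10 .
\]

\emph{Step 5.} Let $\Psi_j$ be potentials for the function $g$, which is now fixed. Consider the complex valued objects
\[
\sigma_k=1_{\G_k^\tau}\,e^{i\Psi_j(\gamma_3)}\rho_k',\qquad f=1_{(3,5)}(\tau)\,e^{-i\Psi_j}.
\]
By \eqref{eq:potential}, $\Psi_j(\gamma_3)$ is asymptotically equal both to $\Psi_j(\gamma_0)+\int_0^3g$ and to $\Psi_j(\gamma_\ell)-\int_3^\ell g$. Therefore, as $j\to\infty$,
\[
\limsup\sum_k\|\partial\sigma_k\|\le r(\tau),\qquad\operatorname{Re}\sum_k\sigma_k[f]\to J(\tau).
\]
For large $j$, one of the real families $(\operatorname{Re}\sigma_k,\operatorname{Re}f)$ and $(\operatorname{Im}\sigma_k,-\operatorname{Im}f)$ has the required properties, provided $c\le e^{-8}/40$.
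\end{proof}

\section{Construction of the flow}

Enumerate as $\varphi_n$ the functions $\tanh(\lambda_i^{-3}\langle\theta_t,e_i\rangle)$ with $i\geq1$ and $t\in\mathbb Q$. They separate the points of $\X$. Each has the form $g(\theta_t)$ with $g$ bounded by $1$ and $1$-Lipschitz. The \emph{prediction} of a solution $R$ is
\[
\Theta(R)=\big(2^{-n}\,\E_R[\varphi_n\mid\theta_0=\cdot\,]\big)_{n\geq1}\in L^2(\mu;\ell^2).
\]
The map $\Theta$ is affine, and continuous from $\M$ to the weak topology.

\subsection{The trace of a solution determines its speed}

Assume that $P$ is not deterministic. Then $B\neq0$, so there is a linear functional $x$ on $E$, of norm one, such that $x(B)$ is a nonzero element of the second chaos. Such a variable has the form $\sum c_j(G_j^2-1)$ with independent standard Gaussians $G_j$, so $x(B)\neq0$ a.e. For $T\geq4$ we can therefore choose a bounded Lipschitz function $\beta$ on $E$ with $\|\beta\,x(B)-1\|_1\le T^{-6}$. Call a path $\omega$ \emph{regular} if it solves the equation and
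\[
\int_{-2T}^{2T}\|B(\omega_t)\|^2\d t\le T^2,\qquad\int_{-2T}^{2T}|\beta(\omega_t)\,x(B(\omega_t))-1|\d t\le T^{-4}.
\]
Under every element of $\M$ the path is regular with probability at least $1-C/T$. On $[-2T,2T]$ a regular path has length at most $T^2$ and satisfies
\begin{equation}\label{eq:holder}
\|\omega_t-\omega_s\|\le T|t-s|^{1/2}.
\end{equation}

\begin{lemma}\label{lem:speed}
There is $h\in(0,1/T)$ with the following property. Let $\omega,\omega'$ be regular, and let $t,s:[0,1]\to[-2T,2T]$ be Lipschitz and nondecreasing, with $\|\omega_{t(u)}-\omega'_{s(u)}\|\le3h$ for all $u$. Then $t(1)-t(0)$ and $s(1)-s(0)$ differ by at most $3T^{-4}$.
\end{lemma}

\begin{proof}
Put $Y=\omega\circ t$ and $Z=\omega'\circ s$. The two durations equal $\int\beta(Y)\d x(Y)$ and $\int\beta(Z)\d x(Z)$, each up to $T^{-4}$. The difference of these integrals is
\[
\int(\beta(Y)-\beta(Z))\d x(Y)+\int\beta(Z)\d x(Y-Z).
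\]
After integrating the last term by parts, it is bounded by $6h(T^2\operatorname{Lip}\beta+\sup|\beta|)$. This is at most $T^{-4}$ for small $h$.
\end{proof}

\subsection{Splitting a non-deterministic solution}

\begin{proposition}\label{prop:split}
Assume that neither $P$ nor $R\in\C_{\rm st}$ is deterministic. Then there are $R_T^\pm\in\C_{\rm st}$ such that, in $L^2(\mu;\ell^2)$ and as $T\to\infty$,
\[
\tfrac12\big(\Theta(R_T^+)+\Theta(R_T^-)\big)\to\Theta(R),\qquad\liminf\|\Theta(R_T^+)-\Theta(R_T^-)\|>0 .
\]
\end{proposition}

\begin{proof}
Below $\varphi=g(\theta_t)$ is any of the $\varphi_n$, and $C_\varphi$ denotes constants independent of $T$.

\emph{Step 1: labels.} Take a compact set of regular paths with $R$-probability at least $1-C/T$. Choose finitely many of its elements $\omega^w$, $w\geq1$, such that it is covered by the open sets $\{\sup_{[0,2T]}\|\theta_s-\omega^w_s\|<h\}$. Let $\chi_w\geq0$ be continuous functions supported in these sets, whose sum is at most $1$ and equals $1$ on the compact set. Put $\chi_0=1-\sum_{w\geq1}\chi_w$. Choose an integer $I$ such that $\delta=T/I$ satisfies $T\sqrt{2\delta}\le h$.

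A \emph{label} is a pair $\alpha=(w,i)$ with $0\le i<I$. It indicates a reference path and a position on it. Set
\[
p_\alpha=\int_{i\delta}^{(i+1)\delta}\E_R[\chi_w\mid\theta_s=\cdot\,]\d s,\qquad\varphi^\alpha=g(\omega^w_{i\delta+t}),
\]
with $\varphi^\alpha=0$ if $w=0$. Note that $\sum_\alpha p_\alpha=T$.

Draw $\omega$ from $R$, then $w$ with probability $\chi_w(\omega)$, and independently $s$ uniform in $[0,T)$. Let $\alpha=(w,\lfloor s/\delta\rfloor)$. The path $\omega_{s+\cdot}$ has law $R$, and given $\omega_s$ the label has law $(p_\alpha(\omega_s)/T)_\alpha$. By \eqref{eq:holder}, $\E|\varphi(\omega_{s+\cdot})-\varphi^\alpha|\le C_\varphi/T$. In particular
\begin{equation}\label{eq:predR}
\Big\|\E_R[\varphi\mid\theta_0]-\frac1T\sum_\alpha\varphi^\alpha p_\alpha\Big\|_1\le\frac{C_\varphi}T .
\end{equation}

Since $R$ is not deterministic, one of the $\varphi_n$, say $\varphi_*$, is not a function of $\theta_0$ under $R$. So there is $v>0$, independent of $T$, such that two copies of $\varphi_*$ which are independent given $\theta_0$ have difference at least $2v$ with probability at least $2v$. Let $k=(\alpha,\alpha')$ run through the pairs of labels with $\varphi_*^\alpha-\varphi_*^{\alpha'}\geq v$ for which
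\[
b_k=p_\alpha p_{\alpha'}/T
\]
is not a.e. zero. Write $k\ni\alpha$ if $\alpha$ is one of the two entries of $k$. Attaching labels to the two copies as above, we obtain for large $T$
\begin{equation}\label{eq:pairs}
\sum_k\|b_k\|_1\geq vT,\qquad\sum_{k\ni\alpha}b_k\le p_\alpha .
\end{equation}

\emph{Step 2: exchanging labels.} Let $c$ be the constant of Proposition \ref{prop:circ}. Take $R'$ from Proposition \ref{prop:local}, with $\eta=\min(1,c\min_k\|b_k\|_1)$. Cut a path of law $R'$ at the points of an independent Poisson process of rate $\lambda$. For $\alpha=(w,i)$ let $\pi_\alpha$ be the mean counting measure of the segments which start in $[i\delta,(i+1)\delta)$, weighted by $\chi_w$. That is, after shifting each segment to start at time $0$,
\[
\pi_\alpha=\lambda\Big(\int_{i\delta}^{(i+1)\delta}(\chi_wR')|_{[s,s+\ell]}\d s\Big)\lambda e^{-\lambda\ell}\d\ell .
\]
These segments fill the interval from the first Poisson point after $i\delta$ to the first one after $(i+1)\delta$. Let $\nu_{w,i}$ be the distribution of the state at the former point, weighted by $\chi_w$. Then
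\begin{equation}\label{eq:boundary}
\partial\pi_{(w,i)}=\nu_{w,i+1}-\nu_{w,i},\qquad\sum_w\nu_{w,i}=\mu .
\end{equation}
By the choice of $R'$, for large $\lambda$ and all $|f|\le1$,
\begin{equation}\label{eq:flat}
\sum_\alpha\|\lambda^{-1}\pi_\alpha-p_\alpha(\gamma_0)\PP_\lambda\|\le\eta,\qquad
\sum_\alpha\Big|\pi_\alpha[f]-\int p_\alpha f\d\mu\Big|\le\eta+\frac{2I}\lambda\le2 .
\end{equation}

Write the minimum of the measures $\lambda^{-1}\pi_\alpha$ and $p_\alpha(\gamma_0)\PP_\lambda$ as $a_\alpha\,p_\alpha(\gamma_0)\PP_\lambda$, with $0\le a_\alpha\le1$. For $k=(\alpha,\alpha')$ put $\rho_k=a_\alpha a_{\alpha'}b_k(\gamma_0)\PP_\lambda$. By \eqref{eq:flat} these measures satisfy \eqref{eq:slack}, and by \eqref{eq:pairs} we have $\lambda\sum_{k\ni\alpha}\rho_k\le\pi_\alpha$. Proposition \ref{prop:circ} gives $\rho_k'$, $\sigma_k$ and $|f_*|\le1$ with
\begin{equation}\label{eq:gain}
\lambda\sum_k\|\partial\sigma_k\|\le1,\qquad\sigma_k[f_*]\geq0,\qquad\lambda\sum_k\sigma_k[f_*]\geq cvT .
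\end{equation}
Define
\[
\pi_\alpha'=\pi_\alpha+\lambda\sum_{k\ni\alpha}(\rho_k'-\rho_k),\qquad
\pi_\alpha^\pm=\pi_\alpha'\pm\lambda\Big(\sum_{k=(\alpha,\cdot)}\sigma_k-\sum_{k=(\cdot,\alpha)}\sigma_k\Big).
\]
Then $\pi'_\alpha$ is a rearrangement of $\pi_\alpha$, and $0\le\pi_\alpha^\pm\le2\pi_\alpha'$. The $\sigma_k$ cancel in the sum over $\alpha$. Hence, by Lemma \ref{lem:complete},
\begin{equation}\label{eq:total}
\sum_\alpha\pi_\alpha^\pm=\lambda T\,Q_\ell(\mathrm d\gamma)\,\lambda e^{-\lambda\ell}\d\ell\qquad\text{with admissible }Q_\ell .
\end{equation}

\emph{Step 3: assembling the segments.} Fix a sign. We consider a directed graph whose vertices are the pairs (label, state), with a finite measure on three kinds of edges.
\begin{itemize}
\item A segment with label $\alpha$ leads from $(\alpha,\gamma_0)$ to $(\alpha,\gamma_\ell)$ and has duration $\ell$. These edges carry the measure $\pi_\alpha^\pm$.
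\item An \emph{advance} leads from $((w,i-1),\theta)$ to $((w,i),\theta)$, for $1\le i<I$, and has duration $0$. These edges carry the measure $\nu_{w,i}(\mathrm d\theta)$.
\item A \emph{reset} changes the label, keeps the state, and has duration $0$.
\end{itemize}
To define the measure on resets, let $r_\alpha$ be the incoming minus the outgoing measure at label $\alpha$ for the first two kinds of edges. By \eqref{eq:boundary}, only $\nu_{w,0}$, $\nu_{w,I}$ and the $\lambda\partial\sigma_k$ contribute. So $\sum_\alpha r_\alpha=0$ as a measure on $E$, and $\sum_\alpha\|r_\alpha\|\le4$. Over each state, couple the positive parts of the $r_\alpha$ with their negative parts. This gives resets of total mass at most $2$.

Now the source and the target of an edge have the same distribution. Hence there is a stationary Markov chain of edges, each starting where the previous one ends, whose marginal is the normalized edge measure. Pass to real time by taking the special flow over this chain, with the duration as roof function. The total duration of the edge measure is $T$. We get a stationary labelled continuous path. The mean number per unit time of edges from a given set is at most $1/T$ times the measure of the set, with equality for sets of segments. By \eqref{eq:total} and Lemma \ref{lem:renewal}, the law $R_T^\pm$ of the path belongs to $\C_{\rm st}$. If $\alpha_0$ is the label at time $0$, then
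\begin{equation}\label{eq:occupation}
\E[1_{\{\alpha_0=\alpha\}}f(\theta_0)]=\pi^\pm_\alpha[f]/T .
\end{equation}

\emph{Step 4: the label still predicts the path.} For $\alpha=(w,i)$ with $w\geq1$, let $U_\alpha$ be the closed ball of radius $2h$ around $\omega^w_{i\delta}$. By \eqref{eq:holder}, $\pi_\alpha$-a.e. segment with $\ell\le\delta$ stays in $U_\alpha$. This property passes to the rearrangement $\pi'_\alpha$, and so to $\pi_\alpha^\pm$. For the same reason $\sum_{w\geq1}\nu_{w,i}(U_{(w,i)}^c)\le e^{-\lambda\delta}$.

Call an edge \emph{defective} if it is a reset, a segment with $\ell>\delta$, or an advance into a label $\alpha$ with $w\geq1$ at a state outside $U_\alpha$. Take $\lambda$ so large that the integral of $1+\text{duration}$ over the defective edges is at most $3$. Then a defective edge occurs between the times $0$ and $t$ with probability at most $3(1+|t|)/T$. By \eqref{eq:occupation}, \eqref{eq:flat} and $\pi^\pm_\alpha\le2\pi'_\alpha$, the label $\alpha_0$ has $w=0$ with probability at most $C/T$. The path fails to be regular with probability at most $C/T$.

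Suppose that none of these events occurs. Between the times $0$ and $t$, the index $w$ is then constant, the index $i$ increases by unit steps, and the path stays within $2h$ of $\omega^w_{i\delta}$. Let the reference path $\omega^w$ rest during segments and move from time $(i-1)\delta$ to time $i\delta$ during advances. The two paths remain within $3h$ of each other. If $i_0,i_t$ are the indices at the times $0$ and $t$, Lemma \ref{lem:speed} gives $|(i_t-i_0)\delta-t|\le3T^{-4}$. By \eqref{eq:holder}, $\|\theta_t-\omega^w_{i_0\delta+t}\|\le4/T$.

We have shown that $\E|\varphi-\varphi^{\alpha_0}|\le C_\varphi/T$. With \eqref{eq:occupation} this gives, uniformly in $|f|\le1$,
\begin{equation}\label{eq:predpm}
\Big|\E_{R_T^\pm}[\varphi\,f(\theta_0)]-\frac1T\sum_\alpha\varphi^\alpha\pi_\alpha^\pm[f]\Big|\le\frac{C_\varphi}T .
\end{equation}

\emph{Step 5.} We have $\frac12(\pi_\alpha^+[f]+\pi_\alpha^-[f])=\pi_\alpha[f]$. By \eqref{eq:predR}, \eqref{eq:flat} and \eqref{eq:predpm}, every coordinate of $\frac12(\Theta(R_T^+)+\Theta(R_T^-))$ converges in $L^1(\mu)$ to that of $\Theta(R)$. The $n$-th coordinate is bounded by $2^{-n}$, so the first assertion follows. On the other hand, \eqref{eq:predpm} and \eqref{eq:gain} give
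\[
(\E_{R_T^+}-\E_{R_T^-})[\varphi_*f_*(\theta_0)]\geq\frac{2\lambda}T\sum_{k=(\alpha,\alpha')}(\varphi_*^\alpha-\varphi_*^{\alpha'})\,\sigma_k[f_*]-\frac CT\geq2cv^2-\frac CT ,
\]
which proves the second assertion.
\end{proof}

\subsection{Proof of the main results}

We use the following theorem of Lindenstrauss \cite{Lin63}. A nonempty weakly compact convex subset $\mathcal K$ of a separable Banach space has a strongly exposed point $G$. This means that some continuous linear functional attains its maximum over $\mathcal K$ at $G$, and that every maximizing sequence in $\mathcal K$ converges to $G$ in norm. We can now prove Theorems \ref{th:flow} and \ref{th:koopman}, which we collect in one statement.

\begin{theorem}
Assume \eqref{eq:range}. There is a stationary deterministic white noise solution. Writing it as $\theta_t=\Phi_t(\theta_0)$, we have:
\begin{itemize}
\item[i)] $\Phi$ has the three properties of Theorem \ref{th:flow}.
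\item[ii)] $U_tF=F\circ\Phi_t$ is a strongly continuous unitary group on $L^2(\mu)$ whose generator extends $\mathcal L$. For $\varrho_0\in L^2(\mu)$, the functions $\varrho_t=\varrho_0\circ\Phi_{-t}$ solve the continuity equation.
\end{itemize}
\end{theorem}

\begin{proof}
If $P$ is deterministic, take $R=P$. Otherwise choose $R\in\C_{\rm st}$ such that $\Theta(R)$ is a strongly exposed point of the weakly compact convex set $\Theta(\C_{\rm st})$. Suppose that $R$ is not deterministic, and let $R_T^\pm$ be given by Proposition \ref{prop:split}. The midpoints converge to $\Theta(R)$, so both $\Theta(R_T^+)$ and $\Theta(R_T^-)$ are maximizing for the exposing functional. Hence both converge in norm to $\Theta(R)$, which contradicts the proposition. Thus $R$ is deterministic.

Let $\theta\mapsto(\Phi_t(\theta))_t$ be a Borel map from $E$ to $\X$ such that $R$-a.s. $\theta_t=\Phi_t(\theta_0)$ for all $t$. Properties i) and ii) of Theorem \ref{th:flow} say that $R\in\M$. By stationarity, for each $s$ we have $R$-a.s. $\theta_{s+t}=\Phi_t(\theta_s)$ for all $t$, which is property iii).

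It follows that $(U_t)$ is a unitary group which preserves positivity and constants. It is strongly continuous by \eqref{eq:cont}, so its generator is skew-adjoint. For a cylinder function $F$, the chain rule along the orbits gives
\[
U_tF-F=\int_0^tU_s\mathcal LF\d s .
\]
Thus the generator extends $\mathcal L$. Pairing this identity with $\varrho_0$ gives the continuity equation for $\varrho_t=U_{-t}\varrho_0$, and $\varrho_t$ is equimeasurable with $\varrho_0$ because $\Phi_{-t}$ preserves $\mu$.
\end{proof}

\end{document}
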